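# Exact bootstrap inference for kernel instrumental variable regression without strong instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lob, Singh and Vijaykumar proved that an inflated bootstrap ball for kernel instrumental variable regression (KIV) is valid under polynomial spectral decay, a strong-instrument condition and high smoothness. We prove their conclusion, for the same algorithm, without the first two assumptions and for much lower smoothness. We show that their ball has limiting coverage one, and we obtain asymptotically exact coverage without inflation. An example shows that our tuning conditions for KIV are sharp. We then introduce a cyclically cross-fitted estimator that remains valid where KIV has limiting coverage zero. It yields sup-norm bands that are polynomially narrower than the existing ones. Under a two-sided link condition these bands are exact and have optimal width up to logarithms.

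## 1. Setting and previous results

We observe $n$ i.i.d. copies of $(X,Y,Z)$ with
$$Y=h_0(X)+\varepsilon,\qquad E(\varepsilon\mid Z)=0,\qquad |\varepsilon|\le\bar\sigma,\qquad E(\varepsilon^2\mid Z)\ge\underline\sigma^2>0 .$$
Let $H$ and $H_z$ be separable reproducing kernel Hilbert spaces with measurable feature maps $\psi(x)$ and $\phi(z)$ of norm at most one. Assume $h_0\in H$. Write $(a\otimes b)x=a\langle b,x\rangle$. For $\lambda,\mu\in(0,1]$ put
$$S_x=E\,\psi\otimes\psi,\quad S_z=E\,\phi\otimes\phi,\quad S=E\,\phi\otimes\psi,\quad T=S^*S_z^{-1}S,\quad T_\mu=S^*(S_z+\mu)^{-1}S .$$
Hats denote empirical versions. The KIV estimator [SSG, DLMS] is
$$\hat h=(\hat T_\mu+\lambda)^{-1}\hat S^*(\hat S_z+\mu)^{-1}\,n^{-1}\textstyle\sum_i\phi(Z_i)Y_i .$$
Its leading noise term is the average of the vectors
$$U_i=(T_\mu+\lambda)^{-1}S^*(S_z+\mu)^{-1}\phi(Z_i)\varepsilon_i .$$
Put $\Omega=\lambda\operatorname{Cov}(U_i)$, $m=\operatorname{tr}\Omega$ and $\tau=\|\Omega\|_{HS}$. We assume $m>0$, that is, $S\ne0$.

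Two standard conditions are used to control bias.

- **Source:** $h_0=T^\alpha w_0$ with $w_0\in H$ and $0<\alpha\le1$.
- **Link:** $S=S_z^{1/2+\beta}C_0$ with $\|C_0\|\le r$ and $1/2\le\beta\le1$.

**The best previous result.** To my knowledge this is Theorem 1 of Lob, Singh and Vijaykumar [LSV]. It assumes Source, Link, $\mu\le\lambda$, and the following:

- The eigenvalues of $S_x$ and $S_z$ are of order $j^{-1/(\rho_x-1)}$ and $j^{-1/(\rho_z-1)}$, with $\rho_x,\rho_z\in(1,2]$.
- The instrument is strong: $m\gtrsim\lambda^{1-\rho_x}$.
- Several rate restrictions hold, including
$$\mu^{-3}\lambda^{\rho_x-2}\ll n\ll\lambda^{-\rho_x-2\alpha}.\tag{1}$$

As in their proof, $\ll$ means smaller by a power of $n$. They conclude that the bootstrap ball in $H$, inflated by $1+1/\log n$, has coverage at least $1-\chi-O(1/n)$. After contraction by $1-2/\log n$ its coverage is at most $1-\chi+O(1/n)$. Their sup-norm band comes from the inequality $\|h\|_\infty\le\|h\|$.

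Condition (1) forces $\alpha+\rho_x>5/2$. It therefore excludes every $\alpha\le1/2$ and every kernel whose eigenvalues decay like $j^{-2}$ or faster. The strong-instrument condition excludes the usual ill-posed case, in which the eigenvalues of $T$ decay polynomially faster than those of $S_x$.

**Other work.** For exogenous regression, bootstrap balls and bands are obtained in [SV, CCL, HX]. With endogeneity, there are optimal and adaptive bands for sieve estimators on Euclidean domains [CC, CCKa], conservative bands for density-based Tikhonov estimators [Ba], and quasi-Bayesian credible balls [WZRZ]. Estimation rates for two-sample KIV are in [MLCG, BV]. These papers do not treat the KIV bootstrap.

## 2. New results

### 2.1 Two estimators and their bootstrap

For $\vartheta=(h,f)\in H\oplus H_z$ define
$$\mathsf G_i\vartheta=\big(-\psi(X_i)f(Z_i),\ \phi(Z_i)\{h(X_i)+f(Z_i)\}\big),\qquad \mathsf y_i=(0,\phi(Z_i)Y_i).$$
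For an index set $I$ let
$$\mathsf M_I=\operatorname{diag}(\lambda,\mu)+|I|^{-1}\textstyle\sum_{i\in I}\mathsf G_i,\qquad \mathsf y_I=|I|^{-1}\sum_{i\in I}\mathsf y_i .$$
We omit $I$ for the full sample. Eliminating $f$ shows that the first component of $\mathsf M^{-1}(a,c)$ is
$$(\hat T_\mu+\lambda)^{-1}\{a+\hat S^*(\hat S_z+\mu)^{-1}c\}.\tag{2}$$
Thus **KIV** is the first component of $\mathsf M^{-1}\mathsf y$. This is the saddle-point form of [DLMS].

**Cyclic KIV** is defined as follows. Suppose $3\mid n$ and split the sample into equal folds indexed by $a\in\mathbb Z/3$. Solve
$$\mathsf M_{a+2}(\vartheta_a-\vartheta_{a+1})+\mathsf M_a\vartheta_{a+1}=\mathsf y_a\qquad(a\in\mathbb Z/3),\tag{3}$$
and average the three $\vartheta_a$. If (3) has no unique solution, use KIV. Every solution lies in the span of the sample features, so (3) reduces to $6n$ linear equations. The construction is inspired by the double cross-fitting of Newey and Robins [NR].

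Below, $\tilde\vartheta=(\tilde h,\tilde f)$ denotes either estimator. Let $V_i$ be the first component of $\mathsf M^{-1}(\mathsf y_i-\mathsf G_i\tilde\vartheta)$. With independent standard normals $g_i$, put
$$\mathfrak B=n^{-1/2}\textstyle\sum_i(g_i-\bar g)V_i .$$
Write $P^*$ for probability given the data. Let $\hat t$ be the $(1-\chi)$-quantile of $\|\mathfrak B\|$ under $P^*$, and set
$$\mathcal C(\delta)=\{h:\sqrt n\,\|h-\tilde h\|\le(1+\delta)\hat t\,\}.$$
By (2), for KIV the set $\mathcal C(1/\log n)$ is exactly the ball of Algorithm 2 in [LSV].

### 2.2 Main theorems

Put
$$\ell=\log n,\qquad \nu=\min(\lambda,\mu),\qquad N=1+\operatorname{tr}S_z(S_z+\mu)^{-1}\le2/\mu,\qquad \|h\|_\lambda^2=\langle h,(T_\mu+\lambda)h\rangle .$$
The regularization bias is $b=\lambda(T_\mu+\lambda)^{-1}h_0$. We measure it by $B=\sqrt{n\lambda}\,\|b\|$ and $B'=\sqrt n\,\|b\|_\lambda$. Finally, let
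$$\varrho=\sqrt{\frac{\ell N}{n\nu}},\qquad D=\begin{cases}N/\sqrt{n\nu}&\text{for KIV},\\0&\text{for cyclic KIV},\end{cases}\qquad \eta=\ell\varrho\,(1+B'+D).$$
The term $D$ is a many-instrument bias.

Theorems 1–3 assume no spectral decay, strong instrument, Source or Link. Their constants $c_0,C$ depend only on $\bar\sigma$ and $\chi\in(0,1)$.

**Theorem 1 (inflated balls).** Suppose $\varrho\le c_0$, and let
$$\epsilon_1=\frac{B+D+\eta}{\sqrt m}+\frac{\ell}{(n\nu m)^{1/12}} .$$
If $C\epsilon_1\le\delta\le1$, then
$$P\{h_0\in\mathcal C(\delta)\}\ge1-\chi-C/n,\qquad P\{h_0\in\mathcal C(-\delta)\}\le1-\chi+C/n,$$
and $\hat t\asymp\sqrt{m/\lambda}$ with probability at least $1-C/n$. If also $\delta/\epsilon_1\to\infty$ and $\delta^2m\to\infty$, then $P\{h_0\in\mathcal C(\delta)\}\to1$.

**Theorem 2 (exact balls).** Suppose $\varrho\le c_0$, and let
$$\epsilon_2=\frac{B+D}{\sqrt\tau}+\frac{\eta\sqrt m}{\tau}.$$
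Then
$$\big|P\{h_0\in\mathcal C(0)\}-(1-\chi)\big|\le C\big(\epsilon_2^{1/7}+1/n\big).$$

For bands, assume $\psi(x)\ne0$ for all $x$. Suppose the set of vectors $\psi(x)/\|\psi(x)\|$ contains an $n^{-1/2}$-net with at most $e^L$ points, where $L\ge\ell$. One can take $L=O(\ell)$ on a fixed finite domain, or for a Hölder kernel on a compact subset of $\mathbb R^d$. Define
$$s(x)=\|(T_\mu+\lambda)^{-1/2}\psi(x)\|,\qquad \hat s(x)=\|(\hat T_\mu+\lambda)^{-1/2}\psi(x)\|,\qquad \sigma^2(x)=E\,U_i(x)^2 .$$
We allow two weights:

- the *variable weight* $(w,\hat w)=(s,\hat s)$;
- the *fixed weight* $w(x)=\hat w(x)=\lambda^{-1/2}\|\psi(x)\|$.

Write $|h|_w=\sup_x|h(x)|/w(x)$ and $B_w=\sqrt n\,|b|_w$. Then $B_w\le B'$ for the variable weight and $B_w\le B$ for the fixed weight. Let $\hat c$ be the larger of $1/\ell$ and the $(1-\chi)$-quantile of $|\mathfrak B|_{\hat w}$ under $P^*$.

**Theorem 3 (sup-norm bands).** Suppose $L^6(\eta+D+B_w)\to0$. Then $\hat c=O_P(\sqrt L)$, and the band
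$$\tilde h(x)\pm\hat c\,\hat w(x)/\sqrt n$$
covers $h_0(x)$ for all $x$ with probability at least $1-\chi-o(1)$. If also $\ell\sup_x\sigma(x)/w(x)\to\infty$, the coverage tends to $1-\chi$.

### 2.3 Comparison and optimality

**Corollary 4.** The hypotheses of [LSV, Theorem 1] imply $\varrho+\epsilon_1=O(n^{-c})$ for some $c>0$. Hence Theorem 1 contains that theorem. Moreover, under those hypotheses the coverage of the ball of [LSV] tends to one at every nominal level.

To compare rates, let $t_j$ be the eigenvalues of $T$ and consider the following setting.

**(P)** Source and Link hold, $\mu=\lambda^{1/(2\beta)}$, and $N\lesssim\lambda^{-q}$ with $q<1$. Either $t_j\asymp j^{-1/p}$ with $0<p<1$, or $t_j\asymp e^{-cj}$, in which case we set $p=0$.

Necessarily $p\le q$. Link for any $\beta$ implies Link for $\beta=1/2$, so $\mu=\lambda$ is always allowed. Then $q=\rho_z-1$ in the notation of [LSV]. Their strong-instrument condition holds only if $p=\rho_x-1$.

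**Corollary 5.** Assume (P) and let $\lambda=n^{-1/(1+\kappa)}$. For bands assume $L=O(\ell)$. Each conclusion below holds for all $\kappa$ in the stated open interval. The column for [LSV] is the restriction imposed by (1).

| Conclusion | [LSV], strong instrument | KIV | Cyclic KIV |
|---|---|---|---|
| Theorem 1 with $\delta=1/\ell$ | within $(3-p,\ 2\alpha+p)$ | $(2q-p,\ 2\alpha+p)$ | $(q,\ 2\alpha+p)$ |
| Exact ball, error $O(n^{-c})$ | not proved | $(2q-\frac p2,\ 2\alpha+\frac p2)$ | $(q,\ 2\alpha+\frac p2)$, if $q<2\alpha$ |
| Valid band, fixed weight | not proved | $(2q,\ 2\alpha)$ | $(q,\ 2\alpha)$ |
| Valid band, variable weight | not proved | $(2q,\ 2\alpha\wedge1)$ | $(q,\ 2\alpha\wedge1)$ |

The table has three consequences.

1. If $p=q$, the unchanged algorithm of [LSV] works for every $\alpha>0$ and every $p$. Previously $\alpha+p>3/2$ was needed.
2. Whenever the interval in the first row is nonempty, the choice $\lambda=(n\ell^3)^{-1/(1+2\alpha+p)}$ is admissible. It gives radius $n^{-\alpha/(1+2\alpha+p)}$ up to logarithms. For $p>0$ this is the minimax rate for regression with the same spectrum and source condition [BM].
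3. Whenever the interval of [LSV] is nonempty, so are the first two KIV intervals and all four cyclic ones. With $\lambda=(n\ell^{13})^{-1/(1+2\alpha)}$, the cyclic fixed-weight band has width $n^{-\alpha/(1+2\alpha)}$ up to logarithms. The band of [LSV] has width at least of order $n^{-\alpha/(1+2\alpha+p)}$.

Within the range $\kappa>q$, the two ball intervals for KIV cannot be enlarged.

**Proposition 6.** For any $0<p<q<1$ and $\alpha\in(0,1]$ there is a model with the following properties. It satisfies (P) with $\mu=\lambda$, as well as the decay and strong-instrument conditions of [LSV]. For KIV with $\kappa>q$:

- if $\kappa<2q-p$ or $\kappa>2\alpha+p$, then $P\{h_0\in\mathcal C(1)\}\to0$;
- if $\kappa<2q-p/2$ or $\kappa>2\alpha+p/2$, then $P\{h_0\in\mathcal C(0)\}\to0$.

The last result allows any polynomial degree of ill-posedness. It assumes nothing about eigenfunctions.

**Proposition 7.** Assume (P) with $p>0$, $q/2<\alpha\le1/2$, and $L=O(\ell)$. Assume $cS_x^\gamma\preceq T\preceq CS_x^\gamma$ for some $\gamma\ge1$. Put
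$$\lambda=(n\ell^{13})^{-1/(1+2\alpha)},\qquad r_n=n^{-(2\alpha+1/\gamma-p)/(2+4\alpha)}.$$

(a) The cyclic variable-weight band has coverage tending to $1-\chi$. Its width has $L^2(P_X)$ norm $O_P(\ell^Cr_n)$.

(b) Suppose $H_z$ is dense in $L^2(P_Z)$ and $\chi<1/2$. Consider all models with the given law of $(X,Z)$, $\|w_0\|\le1$ and $1/2\le|\varepsilon|\le3/2$. Any band with coverage at least $1-\chi$ in all these models has, in one of them, expected squared $L^2(P_X)$ width at least $cr_n^2$.

As in [LSV], the errors are bounded and the tuning is deterministic. I do not address adaptation to unknown $\alpha$. The exponent $1/7$ and the logarithmic powers are not optimized.

## 3. Cited tools

In (F1)–(F3), the $X_i$ are independent centered vectors in a separable Hilbert space with $\|X_i\|\le a$.

**(F1)** [Pi] For $k\ge2$,
$$\big(E\|\textstyle\sum X_i\|^k\big)^{1/k}\le C\big\{(k\sum E\|X_i\|^2)^{1/2}+ka\big\}.$$
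By Markov's inequality, $e$ times this bound is exceeded with probability at most $e^{-k}$.

**(F2)** [Ta] Let $R=\|\sum X_i\|$ and $v=\|\operatorname{Cov}\sum X_i\|_{op}$. With probability at least $1-Ce^{-x}$,
$$|R-ER|\le C\big\{\sqrt{x(v+aER)}+xa\big\}.$$
Integrating the tail shows that $ER$ on the left can be replaced by $(ER^2)^{1/2}$ when $x\ge1$. The norm of a centered Gaussian vector satisfies the same bounds with $a=0$.

**(F3)** [Za] In dimension $j$, let $G$ be centered Gaussian with the covariance of $\sum X_i$. For a Borel set $A$ with $\epsilon$-neighbourhood $A^\epsilon$,
$$P(\textstyle\sum X_i\in A)\le P(G\in A^\epsilon)+Cj^{5/2}\exp\{-\epsilon/(Cj^{5/2}a)\}.$$
The same holds with the two vectors exchanged.

**(F4)** Let $Q\neq0$ be a polynomial of degree at most two in independent Gaussians, or an $L^2$ limit of such polynomials. Then $P(|Q|\le\epsilon\|Q\|_{L^2})\le C\sqrt\epsilon$ [CW]. By hypercontractivity, $\|Q\|_{L^k}\le k\|Q\|_{L^2}$ for $k\ge2$.

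**(F5)** Consider $n$ i.i.d. centered vectors in dimension at most $e^{CL}$, with $L\ge\ell$. Suppose their coordinates have unit variance and are bounded by $a$. Let $G$ be centered Gaussian with the same covariance. The following hold uniformly over rectangles.

- The probabilities for the normalized sum and for $G$ differ by at most $C(a^2L^7/n)^{1/6}$ [CCK, Proposition 2.1].
- Moving each face by at most $\epsilon$ changes the probability for $G$ by at most $C\epsilon\sqrt L$ (Nazarov's inequality; [CCK, Lemma A.1]).
- Changing each covariance entry by at most $\epsilon$ changes it by at most $CL\sqrt\epsilon$ [CCKK, Proposition 2.1].

## 4. Linearization

After rescaling, the population saddle-point operator is the identity plus a skew-adjoint operator. Its inverse is therefore a contraction, however weak the instrument is. This is the basis of the next result.

Put $\mathbb U=n^{-1/2}\sum U_i$ and $\mathbb U^*=n^{-1/2}\sum g_iU_i$.

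**Proposition 8.** We have
$$\|U_i\|_\lambda\le\bar\sigma\nu^{-1/2},\qquad E\|U_i\|_\lambda^2\le\bar\sigma^2N,\qquad \operatorname{Cov}(U_i)\preceq\bar\sigma^2(T_\mu+\lambda)^{-1}.\tag{4}$$
If $\varrho\le c_0$, there is a deterministic $d\in H$ with $\|d\|_\lambda\le CD$ such that, with probability at least $1-C/n$:

(a) $\|\sqrt n(\tilde h-h_0+b)-\mathbb U-d\|_\lambda\le C\eta$;

(b) $P^*(\|\mathfrak B-\mathbb U^*\|_\lambda>C\eta)\le1/n$;

(c) $\|\mathbb U\|_\lambda\le C\sqrt{\ell N}$ and $P^*(\|\mathbb U^*\|_\lambda>C\sqrt{\ell N})\le1/n$;

(d) $|\hat s(x)-s(x)|\le C\varrho\,s(x)$ for all $x$.

**Proof.**

*Step 1: rescaling.* Let $\mathsf P=\operatorname{diag}(\lambda,S_z+\mu)^{1/2}$. Put
$$u_i=\mathsf P^{-1}(\psi(X_i),0),\qquad v_i=\mathsf P^{-1}(0,\phi(Z_i)),\qquad \xi_i=v_i\varepsilon_i,$$
$$\Gamma_i=\mathsf P^{-1}\mathsf G_i\mathsf P^{-1}=v_i\otimes(u_i+v_i)-u_i\otimes v_i .$$
Then
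$$\|u_i\|,\|v_i\|\le\nu^{-1/2},\qquad E\|v_i\|^2\le N,\qquad E\,v_i\otimes v_i\preceq1,\qquad \|\Gamma_i\|_{HS}\le3\nu^{-1/2}\|v_i\|.\tag{5}$$
With $A=\lambda^{-1/2}(S_z+\mu)^{-1/2}S$,
$$M:=\mathsf P^{-1}(E\mathsf M)\mathsf P^{-1}=1+\mathsf J,\qquad \mathsf J=\begin{pmatrix}0&-A^*\\A&0\end{pmatrix}.$$
Since $\mathsf J^*=-\mathsf J$, we have $\|Mx\|^2=\|x\|^2+\|\mathsf Jx\|^2$. Hence $\|M^{-1}\|\le1$. Also
$$\|Mx\|^2\ge\|x_1\|^2+\|Ax_1\|^2=\|\lambda^{-1/2}x_1\|_\lambda^2 .$$
So the map $\Pi z=\lambda^{-1/2}(M^{-1}z)_1$ satisfies
$$\|\Pi z\|_\lambda\le\|z\|.\tag{6}$$
The population version of (2) gives $\Pi\xi_i=U_i$. Together with (5) and (6), this proves (4).

Let $\vartheta_0=(h_0,0)$ and
$$\vartheta_*=(E\mathsf M)^{-1}E\mathsf y=\big(h_0-b,\ (S_z+\mu)^{-1}Sb\big).$$
The vector $\omega=\sqrt n\,\mathsf P(\vartheta_0-\vartheta_*)$ has norm $B'$. Put $\bar\Gamma_i=\Gamma_i-E\Gamma_i$ and
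$$\Delta_I=|I|^{-1}\textstyle\sum_I\bar\Gamma_i,\qquad K_I=\Delta_IM^{-1},\qquad \Xi_I=\sqrt n\,|I|^{-1}\sum_I\xi_i .$$
To any $\vartheta=(h,f)$ associate $z=\sqrt n\,M\mathsf P(\vartheta-\vartheta_*)$, so that $\Pi z=\sqrt n(h-h_0+b)$. Since $\mathsf y_i=\mathsf G_i\vartheta_0+\mathsf P\xi_i$,
$$\sqrt n\,\mathsf P^{-1}(\mathsf y_I-\mathsf M_I\vartheta_*)=\Xi_I+\Delta_I\omega,\qquad \sqrt n\,\mathsf P^{-1}\mathsf M_I(\vartheta-\vartheta_*)=(1+K_I)z.\tag{7}$$

*Step 2: concentration.* Write $[\![X]\!]=(E\|X\|^{2\ell})^{1/(2\ell)}$, using the Hilbert–Schmidt norm for operators. Note that $\ell/(n\nu)\le\varrho^2\le1$. By (F1) and (5), for any index set $I$ and any fixed Hilbert–Schmidt operator $Q$,
$$[\![n^{-1}\textstyle\sum_I\bar\Gamma_i]\!]\lesssim\varrho,\qquad [\![n^{-1/2}\sum_IQ\xi_i]\!]\lesssim\sqrt\ell\,\|Q\|_{HS},\tag{8}$$
$$[\![\Xi]\!]\lesssim\sqrt{\ell N},\qquad [\![n^{-1}\textstyle\sum_i\|v_i\|^2]\!]\lesssim N.\tag{9}$$
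For disjoint $I,I'$, conditioning on the observations in $I$ and using (8) gives
$$[\![(n^{-1}\textstyle\sum_I\bar\Gamma_i)\,M^{-1}\,(n^{-1/2}\sum_{I'}\xi_j)]\!]\lesssim\sqrt\ell\,\varrho.\tag{10}$$

Now consider $K\Xi=n^{-3/2}\sum_{i,j}\bar\Gamma_iM^{-1}\xi_j$. Its off-diagonal part is four times the average of the product in (10) over all subsets $I$, with $I'=I^c$. It therefore obeys the bound (10).

The diagonal terms are bounded by $C\nu^{-3/2}$ and have second moment at most $CN/\nu^2$. By (F1), their centered contribution has $[\![\cdot]\!]\lesssim\varrho$. Thus
$$[\![K\Xi+d_0]\!]\lesssim\sqrt\ell\,\varrho,\qquad d_0:=-n^{-1/2}E\,\Gamma_1M^{-1}\xi_1,\qquad \|d_0\|\le\frac{3\bar\sigma N}{\sqrt{n\nu}}.\tag{11}$$

Finally, condition on observation $i$ and apply (8) with $Q=\Gamma_iM^{-1}$ and $I=\{i\}^c$. The omitted term has norm at most $\bar\sigma\|\Gamma_i\|_{HS}/\sqrt{n\nu}$. A union bound gives, with probability at least $1-1/n$,
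$$\|\Gamma_iM^{-1}\Xi\|\lesssim\sqrt\ell\,\|\Gamma_i\|_{HS}\quad\text{for all }i.\tag{12}$$

We work on an event of probability at least $1-C/n$ on which (12) holds and the variables in (9) and (11) obey their bounds. We also require $\|\Delta_I\|_{HS}\lesssim\varrho$ for the full sample and each fold, and $\|K_a\Xi_{a'}\|\lesssim\sqrt\ell\varrho$ for distinct folds $a,a'$. Choose $c_0$ so that all these $\|\Delta_I\|_{HS}$ are at most $1/6$.

*Step 3: KIV.* By (7), $(1+K)z=\Xi+\Delta\omega$. Hence $\zeta=z-\Xi-d_0$ satisfies
$$(1+K)\zeta=\Delta\omega-(K\Xi+d_0)-Kd_0 .$$
It follows that
$$\|\zeta\|\lesssim\varrho\,(\sqrt\ell+B'+D).\tag{13}$$
By (6), this proves (a) with $d=\Pi d_0$.

*Step 4: cyclic KIV.* By (7), system (3) reads
$$z_a+(\mathcal Kz)_a=\Xi_a+\Delta_a\omega,\qquad (\mathcal Kz)_a:=K_{a+2}z_a+(K_a-K_{a+2})z_{a+1}.$$
In the maximum norm on triples, $\|\mathcal K\|\le1/2$. So the solution exists and is unique, and
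$$\max_a\|z_a-\Xi_a\|\le2\max_a\big\|\Delta_a\omega-K_{a+2}\Xi_a-(K_a-K_{a+2})\Xi_{a+1}\big\| .$$
Each product $K_{a'}\Xi_{a''}$ on the right involves two different folds. Hence the right side is $O(\varrho(\sqrt\ell+B'))$. Averaging over $a$ gives (13) and (a), with $d_0$ and $d$ replaced by zero.

*Step 5: the bootstrap.* In both cases $z=\Xi+d_0+\zeta$. We have
$$\mathsf P\mathsf M^{-1}\mathsf P=M^{-1}(1+K)^{-1},\qquad \mathsf P^{-1}(\mathsf y_i-\mathsf G_i\tilde\vartheta)=\xi_i+n^{-1/2}\Gamma_i(\omega-M^{-1}z).$$
Therefore
$$V_i-U_i=\Pi(1+K)^{-1}\big\{n^{-1/2}\Gamma_i(\omega-M^{-1}z)-K\xi_i\big\}.$$
By (12) and (13), $\|\Gamma_i(\omega-M^{-1}z)\|\lesssim\sqrt\ell\,(1+B'+D)\|\Gamma_i\|_{HS}$. By (5) and (9), $n^{-1}\sum\|\Gamma_i\|_{HS}^2\lesssim N/\nu$.

The operator $n^{-1}\sum v_i\otimes v_i-E\,v_1\otimes v_1$ is a block of $\Delta$. So $\|n^{-1}\sum v_i\otimes v_i\|\le2$, and $n^{-1}\sum\|K\xi_i\|^2\le2\bar\sigma^2\|K\|_{HS}^2$. Altogether,
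$$n^{-1}\textstyle\sum\|V_i-U_i\|_\lambda^2\lesssim\varrho^2(1+B'+D)^2 .$$
Given the data,
$$\mathfrak B-\mathbb U^*=n^{-1/2}\textstyle\sum(g_i-\bar g)(V_i-U_i)-\bar g\,\mathbb U$$
is centered Gaussian. Its mean squared $\lambda$-norm is at most $n^{-1}\sum\|V_i-U_i\|_\lambda^2+\|\Xi\|^2/n$, and $\|\Xi\|^2/n\lesssim\varrho^2$. Now (F2) gives (b). Part (c) follows from (6), (9) and (F2).

*Step 6: the weight.* Let $u=\mathsf P^{-1}(\psi(x),0)$. By (2) and skew-adjointness,
$$s(x)^2=\langle u,M^{-1}u\rangle=\|M^{-1}u\|^2=\|(M^*)^{-1}u\|^2 .$$
Also $\hat s(x)^2-s(x)^2=-\langle u,M^{-1}(1+K)^{-1}\Delta M^{-1}u\rangle$. This is at most $2\|\Delta\|s(x)^2$ in absolute value, which proves (d). ∎

## 5. Proofs of Theorems 1 and 2

Put $W_i=\sqrt\lambda\,U_i$, $\mathbb W=\sqrt\lambda\,\mathbb U$ and $\mathbb W^*=\sqrt\lambda\,\mathbb U^*$. Let $G\sim N(0,\Omega)$ and let $F$ be the distribution function of $\|G\|$, which is continuous. Write
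$$\mathcal T=\sqrt{n\lambda}\,\|\tilde h-h_0\|,\qquad \mathcal T^*=\sqrt\lambda\,\|\mathfrak B\|,\qquad \hat r=\sqrt\lambda\,\hat t .$$
By (4), $\|W_i\|\le\bar\sigma\nu^{-1/2}$ and $\|\Omega\|\le\bar\sigma^2$. Also $\|\Omega\|\le\tau\le m$.

Let $k=\sqrt\lambda(d-\sqrt n\,b)$. This vector is deterministic, and $\|k\|\lesssim B+D$. Outside the exceptional events of Proposition 8,
$$\big|\mathcal T-\|\mathbb W+k\|\big|\lesssim\eta,\qquad \big|\mathcal T^*-\|\mathbb W^*\|\big|\lesssim\eta.\tag{14}$$

Given the data, $\mathbb W^*\sim N(0,\hat\Omega)$ with $\hat\Omega=n^{-1}\sum W_i\otimes W_i$. Since $E\|W_i\|^4\lesssim m/\nu$, (F1) gives, with probability at least $1-C/n$,
$$|\operatorname{tr}\hat\Omega-m|+\|\hat\Omega-\Omega\|_{HS}\lesssim\Lambda:=\sqrt{\frac{\ell m}{n\nu}}+\frac{\ell}{n\nu}.$$
Represent $\|\mathbb W^*\|^2$ and $\|G\|^2$ as weighted sums of the same independent $\chi^2_1$ variables, with the ordered eigenvalues as weights. By the Hoffman–Wielandt inequality their difference has $L^2$ norm $O(\Lambda)$. By (F4), under this conditional coupling,
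$$\big|\|\mathbb W^*\|^2-\|G\|^2\big|\lesssim\ell\Lambda\quad\text{with probability at least }1-1/n.\tag{15}$$
Note that $\ell\Lambda\le\eta\sqrt m+\eta^2$.

### Proof of Theorem 1

Let $a=(n\nu m)^{-1/2}$. The hypothesis gives $a\le1$, and (4) gives $a\gtrsim n^{-1/2}$. Let $Q$ project on the leading $j=\lceil a^{-1/3}\rceil$ eigenvectors of $\Omega$, or on its range if the rank is smaller. Put $m'=\operatorname{tr}(1-Q)\Omega$.

The remaining component $(1-Q)\mathbb W$ need not be small, but its norm is nearly constant. Its covariance has operator norm at most $m/j$, and its summands are bounded by $\bar\sigma a\sqrt m$. By (F2), with probability at least $1-C/n$,
$$\big|\|(1-Q)\mathbb W\|-\sqrt{m'}\big|\lesssim\ell a^{1/6}\sqrt m .$$
So $\|\mathbb W\|$ is within this distance of $(\|Q\mathbb W\|^2+m')^{1/2}$. The same holds for $G$.

The function $x\mapsto(\|x\|^2+m')^{1/2}$ is 1-Lipschitz. Apply (F3) to $Q\mathbb W$ with neighbourhood radius $Cj^{5/2}\ell a\sqrt m\lesssim\ell a^{1/6}\sqrt m$; the error probability is at most $C/n$. Combining this with (14) gives, for some $\epsilon\asymp\epsilon_1\sqrt m$ and all $t$,
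$$F(t-\epsilon)-C/n\le P(\mathcal T\le t)\le F(t+\epsilon)+C/n.\tag{16}$$
Since $\sqrt{\ell\Lambda}\lesssim\ell\sqrt{am}$, (14) and (15) give the same bounds for $P^*(\mathcal T^*\le t)$, with probability at least $1-C/n$.

We may assume $n$ is large. Let $t_\pm=F^{-1}(1-\chi\pm2C/n)$. Then $t_--\epsilon\le\hat r\le t_++\epsilon$ with probability at least $1-C/n$. By (F4), $P(\|G\|^2\le xm)\le C\sqrt x$. Together with Markov's inequality this gives $t_\pm\asymp\sqrt m$, and hence $\hat r\asymp\sqrt m$.

If the constant in the hypothesis is large enough, then $\delta t_-\ge6\epsilon$. Thus
$$(1+\delta)\hat r\ge t_-+\epsilon+\delta t_-/2,\qquad (1-\delta)\hat r\le t_+-\epsilon .$$
Both coverage bounds now follow from (16).

In fact the coverage of $\mathcal C(\delta)$ is at least $F(t_-+\delta t_-/2)-C/n$. By (F2), $\|G\|$ has bounded variance. Chebyshev's inequality gives $t_-\ge E\|G\|-C$, and then shows that this lower bound tends to one when $\delta\sqrt m\to\infty$. ∎

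### Proof of Theorem 2

We may assume $\epsilon_2\le1$. Since $\operatorname{Var}\|G\|^2=2\tau^2$, (F4) gives
$$\sup_tP\big(|\|G\|^2-t|\le\epsilon\tau\big)\le C\sqrt\epsilon.\tag{17}$$

*Gaussian approximation.* We apply Lindeberg's method to the squared norm, as in [XZW]; see also [CD]. Here put $a=\sqrt m/(\tau\sqrt{n\nu})$. Then $a\le\epsilon_2$ and $1/(n\nu)=a^2\tau^2/m\le\tau$.

Let $f$ be a smooth approximation to the indicator of a half-line, with transition width $\epsilon\tau$ and $|f^{(j)}|\lesssim(\epsilon\tau)^{-j}$ for $j\le3$. Here $\epsilon\le1$. Replace the $W_i$ one at a time by independent copies of $G$. At a given step, let $x$ be $n^{-1/2}$ times the sum of the other terms, and let $y$ be either $W_i$ or its replacement. Put
$$\mathsf a=2\langle x,y\rangle/\sqrt n,\qquad \mathsf b=\|y\|^2/n .$$
Taylor expansion at $\|x\|^2$ gives
$$f(\|x\|^2+\mathsf a+\mathsf b)=f+f'\cdot(\mathsf a+\mathsf b)+\tfrac12f''\mathsf a^2+O\Big(\frac{|\mathsf a|\mathsf b+\mathsf b^2}{(\epsilon\tau)^2}+\frac{|\mathsf a|^3}{(\epsilon\tau)^3}\Big).$$
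The explicit terms have the same expectation for both choices of $y$. For both choices, $E\langle x,y\rangle^2\le\tau^2$ and $E\|y\|^4\lesssim m/\nu$. Hence $nE(|\mathsf a|\mathsf b+\mathsf b^2)\lesssim a\tau^2$.

For the third moment,
$$E|\langle x,y\rangle|^3\lesssim\nu^{-1/2}E\big[\|x\|\langle x,\Omega x\rangle\big]\le\nu^{-1/2}\sqrt m\,\big(E\|\Omega^{1/2}x\|^4\big)^{1/2}\lesssim\nu^{-1/2}\sqrt m\,\tau^2 .$$
The last step uses Gaussian moments for the Gaussian part of $x$. For the other part it uses (F1), with summands bounded by $\bar\sigma\sqrt{\tau/(n\nu)}\le\bar\sigma\tau$. Thus $nE|\mathsf a|^3\lesssim a\tau^3$.

The total replacement error is $O(a\epsilon^{-3})$. Taking $\epsilon=a^{2/7}$ and using (17),
$$\sup_t|P(\|\mathbb W\|\le t)-F(t)|\lesssim a^{1/7}.\tag{18}$$

*Remainders.* We have $E\langle\mathbb W,k\rangle^2\le\tau\|k\|^2$. So, when (14) holds, $|\mathcal T^2-\|\mathbb W\|^2|$ is bounded by a random variable with mean at most
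$$C\big(\sqrt\tau\,\|k\|+\|k\|^2+\eta\sqrt m+\eta^2\big)\lesssim\epsilon_2\tau .$$
This variable exceeds $\epsilon_2^{2/3}\tau$ with probability $O(\epsilon_2^{1/3})$. By (17) and (18), the law of $\mathcal T$ is within $C(\epsilon_2^{1/7}+1/n)$ of $F$ in Kolmogorov distance.

For the bootstrap, $\ell\Lambda\lesssim\epsilon_2\tau$ and therefore $\operatorname{tr}\hat\Omega\lesssim m$. By (15) and (17), the conditional law of $\|\mathbb W^*\|$ is within $C(\sqrt{\epsilon_2}+1/n)$ of $F$. The remainder argument above, with $k=0$, shows that the conditional law of $\mathcal T^*$ is within $C(\epsilon_2^{1/3}+1/n)$ of $F$.

Hence, with probability at least $1-C/n$, $\hat r$ lies between the quantiles of $F$ at levels $1-\chi\pm C(\epsilon_2^{1/3}+1/n)$. The theorem follows. ∎

## 6. Proof of Theorem 3

Let $\epsilon=\eta+D+B_w$. Then $\varrho\le\epsilon=o(L^{-6})$.

*Discretization.* Either weight is the value at $\psi(x)$ of a norm $w(\cdot)$ on $H$ satisfying
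$$2^{-1/2}\|g\|\le w(g)\le\lambda^{-1/2}\|g\|,\qquad |\langle h,g\rangle|\le\|h\|_\lambda\,w(g).$$
In particular $|h|_w\le\|h\|_\lambda$. If two unit vectors $g,g'$ are within $n^{-1/2}$, then
$$w\big(g/w(g)-g'/w(g')\big)\le2w(g-g')/w(g)\le3(n\lambda)^{-1/2}.$$
By Proposition 8(c), restricting $|\mathbb U|_w$ and $|\mathbb U^*|_w$ to the net $\{x_j\}$ changes them by $O(\varrho)$. Add to the net a point at which $\sigma/w$ is at least half its supremum.

*Coordinates with small variance.* Let $X_{ij}=U_i(x_j)/w(x_j)$, with standard deviation $\sigma_j$. By (4), $\sigma_j\le\bar\sigma$ and $|X_{ij}|\le\bar\sigma\nu^{-1/2}$. Put $\sigma_j'=\max(\sigma_j,L^{-2})$. Apply (F1) with moment order a multiple of $L$, and take a union bound. With probability tending to one, for all $j,j'$,
$$\Big|n^{-1/2}\sum_iX_{ij}\Big|\lesssim\sigma_j'\sqrt L,\qquad \Big|n^{-1}\sum_iX_{ij}X_{ij'}-EX_{1j}X_{1j'}\Big|\lesssim\sigma_j'\sigma_{j'}'L^{5/2}\varrho .\tag{19}$$
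The second bound shows that the coordinates of $\mathbb U^*$ also satisfy the first bound, with conditional probability tending to one.

Both maxima are therefore $O(\sqrt L)$. Coordinates outside $J=\{j:\sigma_j\ge L^{-2}\}$ are $O(L^{-3/2})=o(1/\ell)$. By Proposition 8, the statistics
$$\mathcal S=\sqrt n\,|\tilde h-h_0|_{\hat w},\qquad \mathcal S^*=|\mathfrak B|_{\hat w}$$
differ from the corresponding net maxima by $O(\epsilon\sqrt L)=o(1/\ell)$. In particular $\hat c=O_P(\sqrt L)$. For thresholds $t\ge1/\ell$, the coordinates outside $J$ can be discarded.

*Gaussian approximation.* Let $(G_j)_{j\in J}$ be centered Gaussian with the covariance of $(X_{1j})_{j\in J}$. Put $\Phi(t)=P(\max_J|G_j|\le t)$, with $\Phi=1$ if $J$ is empty. Apply (F5) to the variables $X_{ij}/\sigma_j$, $j\in J$, using (19) for the bootstrap covariance. Its three errors are
$$O\big((L^{11}\varrho^2)^{1/6}\big),\qquad O(\epsilon L^3),\qquad O(L^{9/4}\varrho^{1/2}),$$
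and all tend to zero. So there is a deterministic $o_n\to0$ such that, with probability tending to one,
$$\sup_{t\ge1/\ell}|P(\mathcal S\le t)-\Phi(t)|\le o_n,\qquad \sup_{t\ge1/\ell}|P^*(\mathcal S^*\le t)-\Phi(t)|\le o_n .$$
Let $c_\pm=\min\{t\ge1/\ell:\Phi(t)\ge1-\chi\pm o_n\}$. Then $c_-\le\hat c\le c_+$ with probability tending to one. The coverage thus lies between $1-\chi-o(1)$ and $\Phi(c_+)+o(1)$.

Under the additional hypothesis, $\ell\max_J\sigma_j\to\infty$, so $\Phi(1/\ell)\to0$. By continuity $\Phi(c_+)=1-\chi+o_n$ for large $n$. ∎

## 7. Proofs of the consequences

In this section constants may depend on the model. Put $\bar\alpha=\min(\alpha,1/2)$.

**Lemma 9.** Assume Source, Link, and $r\mu^\beta\le r_0\sqrt\lambda$ for a constant $r_0\ge1$. Then
$$T+\lambda\preceq C(T_\mu+\lambda),\qquad \|b\|\lesssim\lambda^\alpha,\qquad \|b\|_\lambda\lesssim\lambda^{1/2+\bar\alpha}.$$
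Under (P), for small $\lambda$, we have $m\asymp\tau^2\asymp\lambda^{-p}$. Moreover, at least $c\lambda^{-p}$ orthonormal eigenvectors $e_j$ of $T_\mu$ have eigenvalue of order $\lambda$ and satisfy $\langle e_j,\Omega e_j\rangle\ge c$.

**Proof.** Let $T'=S^*(S_z+\mu)^{-1}S_z(S_z+\mu)^{-1}S$. For $x\ge0$,
$$x^{2\beta}\le4x^{2\beta}\{x/(x+\mu)\}^2+\mu^{2\beta}.$$
Apply this to $S_z$ and conjugate by $C_0$. We obtain
$$\tfrac14(T-r_0^2\lambda)\preceq T'\preceq T_\mu\preceq T,\tag{20}$$
which gives the first claim.

Let $b_0=\lambda(T+\lambda)^{-1}h_0$. Spectral calculus gives $\|b_0\|\lesssim\lambda^\alpha$ and $\|b_0\|_\lambda\lesssim\lambda^{1/2+\bar\alpha}$. Next,
$$b-b_0=(T_\mu+\lambda)^{-1}(T-T_\mu)b_0,\qquad T-T_\mu=(S_z^\beta C_0)^*\,\mu S_z^\beta(S_z+\mu)^{-1}C_0 .$$
The first claim gives $\|S_z^\beta C_0(T_\mu+\lambda)^{-1/2}\|\lesssim1$. Also $\|\mu S_z^\beta(S_z+\mu)^{-1}\|\le\mu^\beta$. Hence $\|b-b_0\|_\lambda\lesssim\sqrt\lambda\,\|b_0\|$, which proves both bias bounds.

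The operator $\Omega$ lies between $\underline\sigma^2$ and $\bar\sigma^2$ times $\lambda(T_\mu+\lambda)^{-1}T'(T_\mu+\lambda)^{-1}$. By (20), the eigenvalues $t_j^\mu$ of $T_\mu$ satisfy $(t_j-r_0^2\lambda)/4\le t_j^\mu\le t_j$. Therefore
$$\tau^2\lesssim m\lesssim\sum_j\frac{\lambda t_j}{(t_j+\lambda)^2}\lesssim\lambda^{-p}.$$
For a large constant $C$, at least $c\lambda^{-p}$ indices have $9r_0^2\lambda\le t_j\le C\lambda$. For these indices $t_j^\mu\ge2r_0^2\lambda$, and (20) gives $\langle e_j,T'e_j\rangle\ge r_0^2\lambda/4$. Thus $\langle e_j,\Omega e_j\rangle\ge c$, and so $\tau^2\gtrsim\lambda^{-p}$. ∎

**Proof of Corollary 4.** Lemma 9 applies because $\mu\le\lambda$ and $\beta\ge1/2$. For large $n$, condition (1) implies
$$\alpha\ge1/2,\qquad n\gg\mu^{-3},\qquad \lambda\le n^{-1/4},\qquad \mu^{-3}\le\lambda^{-2\rho_x}.$$
Using $N\le2/\mu$ and $m\gtrsim\lambda^{1-\rho_x}$, we get
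$$\varrho^2\lesssim\frac{\ell}{n\mu^2},\qquad \frac{D^2}{m}\lesssim\frac1{n\mu^3},\qquad \frac{B^2}m\lesssim n\lambda^{\rho_x+2\alpha},\qquad \frac{(\varrho B')^2}m\lesssim\frac{\ell\lambda^{1+\rho_x}}{\mu^2}\le\ell\lambda^{1/3}.$$
Each is $O(n^{-c})$, as is $1/(n\nu m)$. Apply Theorem 1 with $\delta=1/\ell$. The contracted ball of [LSV] lies in $\mathcal C(-\delta)$ because $(1-2\delta)(1+\delta)\le1-\delta$. Finally, $m/\ell^2\to\infty$ since $\rho_x>1$, so the coverage of $\mathcal C(\delta)$ tends to one. ∎

**Proof of Corollary 5.** Here $\nu=\lambda$ and $n\lambda=\lambda^{-\kappa}$. By Lemma 9, $m\asymp\tau^2\asymp\lambda^{-p}$. Since $m\le\bar\sigma^2N$, we have $p\le q$. Also
$$\varrho^2\lesssim\ell\lambda^{\kappa-q},\qquad D^2\lesssim\lambda^{\kappa-2q},\qquad B^2\lesssim\lambda^{2\alpha-\kappa},\qquad B'^2\lesssim\lambda^{2\bar\alpha-\kappa},$$
$$\eta^2\lesssim\ell^3\big(\lambda^{\kappa-q}+\lambda^{2\bar\alpha-q}+\lambda^{\kappa-q}D^2\big).$$
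Every interval in the table has $\kappa>q$.

In the first row, $(B^2+D^2)/m$ is polynomially small. So is $\eta^2/m$, because $q<2\bar\alpha+p$.

In the other rows $q<2\bar\alpha$, and for KIV also $2\kappa>3q$. Hence $\eta$ is polynomially small. The endpoints of these rows make $(B^2+D^2)/\tau$, $B+D$ and $B'+D$ polynomially small, respectively.

The two logarithmic choices of $\lambda$ after the table give $B^2/m\lesssim\ell^{-3}$ and $B^2\lesssim\ell^{-13}$, respectively. All other terms remain polynomially small. ∎

**Proof of Proposition 6.** Let $Z$ be uniform on $[0,1]$, let $\varepsilon$ be an independent random sign, and put $X=(Z,\varepsilon)$. For $j\ge1$ let
$$\varphi_j(z)=\sqrt2\cos(\pi jz),\qquad s_j=cj^{-1/q},\qquad t_j=cj^{-1/p},$$
with $c$ small. Use the $\ell^2$-valued features
$$\phi(z)=\big(\sqrt{s_j}\varphi_j(z)\big)_{j\ge1},\qquad \psi(z,x')=\big(\sqrt c\,x',\ (\sqrt{t_j}\varphi_j(z))_{j\ge1}\big).$$
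Let $e_0$ be the first coordinate vector of $H$. Then $Se_0=0$, $T=\operatorname{diag}(0,t_1,t_2,\dots)$, and Link holds with $\beta=1/2$ because $t_j\le s_j$. Take $h_0=T^\alpha w_0$, where $w_0$ has coordinates $j^{-1/2}/\log(j+1)$ for $j\ge1$. We have $N\asymp\lambda^{-q}$ and $\rho_x=1+p$, so the instrument is strong by Lemma 9.

*The shift $k$ is large.* Since $Ae_0=0$, we have $M^*(e_0,0)=(e_0,0)$. Also $b\perp e_0$. The lower right block of $M^{-1}$ is $(1+AA^*)^{-1}$, and $AA^*\preceq\operatorname{diag}(t_j/\lambda)$. By (11),
$$\langle e_0,k\rangle=\sqrt{\frac c{n\lambda}}\;E\langle v_1,M^{-1}v_1\rangle\ge\sqrt{\frac c{n\lambda}}\sum_j\frac{s_j}{s_j+\lambda}\cdot\frac\lambda{\lambda+t_j}\gtrsim D .$$
The last step uses the indices with $\lambda/2\le s_j\le\lambda$. Since also $\|k\|\ge B-CD$, we get $\|k\|\asymp B+D$.

The indices with $\lambda/2\le t_j\le\lambda$ give $\|b\|\gtrsim\lambda^\alpha/\ell$. Hence $\|k\|^2/m\to\infty$ in the first case of the proposition, and $\|k\|^2/\tau\to\infty$ in both cases.

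*The remainder is smaller.* If $\alpha\le1/2$ then $B'\lesssim\ell B$. If $\alpha>1/2$ then $\ell\varrho B'\to0$. So $\eta\lesssim o(1)+\ell^2\varrho\|k\|$. Moreover $\sqrt m\asymp\tau$, and
$$\varrho\sqrt m=D\sqrt{\ell m/N}\lesssim\sqrt\ell\,\lambda^{(q-p)/2}\|k\| .$$
It follows that $\eta(\sqrt m+\|k\|+\eta)=o(\|k\|^2)$.

The proof of (18) uses only $\sqrt m/(\tau\sqrt{n\nu})\le1$, and this quantity tends to zero here. Hence $\|\mathbb W\|^2=m+O_P(\tau)$. Also $\langle\mathbb W,k\rangle=O_P(\sqrt\tau\|k\|)$. By (14) and (15),
$$\mathcal T^2=m+(1+o_P(1))\|k\|^2,\qquad \hat r^2=m+o_P(\|k\|^2).$$
So $P(\mathcal T\le\hat r)\to0$ in both cases, and $P(\mathcal T\le2\hat r)\to0$ in the first. ∎

**Proof of Proposition 7.**

(a) The eigenvalues of $S_x$ are of order $j^{-1/(\gamma p)}$, and $\gamma p<1$ because $S_x$ has finite trace. By Lemma 9,
$$E\,s(X)^2=\operatorname{tr}S_x(T_\mu+\lambda)^{-1}\lesssim\operatorname{tr}S_x(S_x^\gamma+\lambda)^{-1}\lesssim\lambda^{1/\gamma-1-p}.$$
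The map $x\mapsto x^{1/\gamma}$ is operator monotone, so $T_\mu^{1/\gamma}\preceq T^{1/\gamma}\preceq CS_x$. Using the eigenvectors from Lemma 9,
$$E\,\sigma(X)^2=\lambda^{-1}\operatorname{tr}(S_x\Omega)\gtrsim\lambda^{-1}\operatorname{tr}(T_\mu^{1/\gamma}\Omega)\gtrsim\lambda^{1/\gamma-1-p}.$$
Hence $\sup_x\sigma(x)/s(x)\gtrsim1$. Also $B'^2\lesssim\ell^{-13}$, and $\eta$ is polynomially small. Theorem 3 now gives exact coverage. By Proposition 8(d), the squared $L^2(P_X)$ width is $O_P(\ell\lambda^{1/\gamma-1-p}/n)$, as claimed.

(b) We use a two-point argument, with the reduction to indirect regression of Chen and Reiss [CR]. Put
$$Q=T^{2\alpha}(1+nT^{1+2\alpha})^{-1},\qquad a(x)^2=\langle\psi(x),Q\psi(x)\rangle .$$
Fix $x$ with $a(x)>0$ and a small constant $c\le1/2$. Define
$$w_0=\frac{c}{a(x)}\,T^\alpha(1+nT^{1+2\alpha})^{-1}\psi(x),\qquad g=T^\alpha w_0 .$$
Then $\|w_0\|^2+n\langle g,Tg\rangle=c^2$, $g(x)=ca(x)$ and $\|g\|_\infty\le c$.

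Let $P_g$ be the model in which $Y\in\{\pm1\}$ and $E(Y\mid X,Z)=E\{g(X)\mid Z\}$. It belongs to the stated class, with $h_0=g$. So does $P_0$, with $h_0=0$.

Since $H_z$ is dense, $\langle g,Tg\rangle=E[E\{g(X)\mid Z\}^2]$. The $\chi^2$-divergence of $P_g^{\otimes n}$ from $P_0^{\otimes n}$ is therefore
$$(1+\langle g,Tg\rangle)^n-1\le e^{c^2}-1 .$$
Choose $c$ so that the total variation distance is at most $(1-2\chi)/2$. Under $P_0$, the band at $x$ then contains both $0$ and $g(x)$ with probability at least $(1-2\chi)/2$. Its expected squared width at $x$ is thus at least a constant times $a(x)^2$.

Finally, integrate over $x$:
$$E\,a(X)^2=\operatorname{tr}(S_xQ)\gtrsim\sum_j\frac{t_j^{2\alpha+1/\gamma}}{1+nt_j^{1+2\alpha}}\gtrsim r_n^2 ,$$
where the last step uses the indices with $t_j\asymp n^{-1/(1+2\alpha)}$. ∎
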